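\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand\pv[1]{\ensuremath{\mathsf{#1}}}
\newcommand\OmS{\ensuremath{\overline\Omega_X\mathsf{S}}}
\newcommand\omS{\ensuremath{\Omega^\sigma_X\mathsf{S}}}
\newcommand\hN{\ensuremath{\widehat{\mathbb N}}}
\newcommand\acls[1]{\ensuremath{\langle #1\rangle_\sigma}}
\newcommand\edge[1]{\xrightarrow{\,#1\,}}
\newcommand\good[1]{\xRightarrow{\,#1\,}}
\let\le\leqslant
\let\ge\geqslant

\title{Automata and the Pin-Reutenauer procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
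\maketitle

\begin{abstract}
  Almeida, Costa and Zeitoun proved that the Pin-Reutenauer procedure
  computes closures of rational languages over the pseudovariety of all
  finite semigroups, for every pure unary signature containing the
  $(\omega-1)$-power. We give a short proof of their theorem. The rules for
  concatenation and iteration both follow from one lemma on finite automata,
  which is proved by structural induction with the help of the pigeonhole
  principle. We also show that the purity hypothesis cannot be omitted.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\noindent\textbf{Context and motivations.}
Two rational languages can be separated by a language recognized in a
pseudovariety \pv V exactly when their closures in the free pro-\pv V
semigroup are disjoint \citep{Almeida:1999}. That semigroup is usually too
large to compute in. Following \cite{AS:2000}, one therefore works in the
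subalgebra that the letters generate under a chosen set $\sigma$ of
operations. The standard choice is the signature $\kappa$, made of
multiplication and the $(\omega-1)$-power. For the pseudovariety of finite
groups, it yields the free group. One is then led to ask for a description of
the closure of a rational language inside such a subalgebra.

\medskip\noindent\textbf{The Pin-Reutenauer procedure.}
\cite{PR:1991} proposed to compute closures in the free group by recursion on
rational expressions, and a theorem of \cite{RZ:1993} confirmed that their
method is correct. Finite sets and unions cause no difficulty. For semigroups,
the two remaining rules read
\[
  \overline{KL}=\overline K\;\overline L,
  \qquad
  \overline{L^+}=\acls{\overline L},
\]
where $\acls U$ is the $\sigma$-subalgebra generated by $U$. \cite{ACZ:2014}
obtained these rules for aperiodic semigroups and the signature $\kappa$. The
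main theorem of \cite{ACZ:2016} establishes them for the pseudovariety \pv S
of all finite semigroups, for every unary signature that contains $\kappa$ and
satisfies a divisibility condition called purity.

Their proof, the only one we know of, approximates a term by a sequence of
words, factorizes these words, and records in a \emph{history} where each cut
falls. Limits of histories give factorizations of the term, whose exponents
must then be adjusted to fit the signature. The rule for iteration further
requires an induction on the rank and on the number of outermost powers, and a
normalization of paths in a sequence of weighted multigraphs by means of four
kinds of transformations.

\medskip\noindent\textbf{Contributions.}
We prove the same theorem (Theorem~\ref{t:main}) without any of these tools.
We take the usual nondeterministic automaton for $KL$ or $L^+$ and describe
the $\sigma$-words that lead from $p$ to $q$, for \emph{all} pairs of states
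$p,q$ at once (Lemma~\ref{l:key}). In this form, the statement is stable under
products. For a power, pumping reduces it to the case $p=q$, which is settled
by the identity $(uv)^{\beta+1}=u(vu)^\beta v$. The two rules are then read
off from the lemma. As in \cite{ACZ:2016}, the rule for concatenation does not
need purity. Only the basic properties of free profinite semigroups recalled
in Section~\ref{sec:automata} are used.

Several ingredients are borrowed. The automata for concatenation and iteration
and the pumping argument are classical, see \cite{RS:1959}. The idea of using
purity to divide an exponent by the length of a cycle comes from the last step
of \citet[Proposition~3.8]{ACZ:2016}. Analyzing high powers of a matrix
through loops at intermediate states is familiar from the theory of distance
automata \citep{Leung:1991,Simon:1994}. Pseudowords act by relations on a
labeled graph in \cite{ACZ:2019}, and \cite{AKK:2016} describe the factors of
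aperiodic $\omega$-words from the syntax of terms. Our contribution is the
formulation of Lemma~\ref{l:key}, which turns the whole proof into a single
structural induction.

As a complement, we exhibit a unary signature containing $\kappa$ for which
the rule for iteration fails over \pv S. This answers a question raised in
\cite{ACZ:2016}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:automata} fixes notation and contains the pumping lemma. The
theorem is proved in Section~\ref{sec:closures}. Section~\ref{sec:purity},
which is independent of the proof, presents the example.

\section{Pseudowords and automata}
\label{sec:automata}

Background on profinite semigroups can be found in
\cite{Almeida:1995,Almeida:2005}.

\paragraph{Preliminaries.}
Let $X$ be a finite alphabet. The free profinite semigroup \OmS\ is a compact
metrizable semigroup in which $X^+$ is dense. Its elements are called
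\emph{pseudowords}. Every mapping from $X$ to a profinite (in particular,
finite) semigroup extends uniquely to a continuous homomorphism on \OmS. We
write $(\OmS)^1$ for the monoid obtained by adjoining the empty word $1$ as an
isolated point.

Let \hN\ be the profinite completion of $(\mathbb N,+)$. For $u\in(\OmS)^1$,
the mapping $n\mapsto u^n$ extends to a continuous homomorphism
$\alpha\mapsto u^\alpha$ on \hN. The elements of $\hN\setminus\mathbb N$ are
called \emph{infinite}. They form an ideal of \hN\ which is a group, with
identity element $\omega$, so that $\alpha+n$ is defined for every infinite
$\alpha$ and every $n\in\mathbb Z$. The identities
\begin{equation}
  \label{eq:conjugation}
  (u^d)^\beta=u^{d\beta},
  \qquad
  (uv)^{\beta+1}=u(vu)^\beta v
  \qquad(d\in\mathbb N,\ \beta\in\hN)
\end{equation}
hold for finite $\beta$, hence for all $\beta$ by continuity.

\paragraph{Unary implicit signatures.}
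A \emph{unary signature} $\sigma$ consists of multiplication and of the
operations $u\mapsto u^\alpha$, where $\alpha$ ranges over a nonempty set of
infinite elements of \hN, the \emph{$\sigma$-exponents}. The only
$\kappa$-exponent is $\omega-1$. The \emph{completion} $\bar\sigma$ of
$\sigma$ is the unary signature whose exponents are the elements $\alpha+n$,
with $\alpha$ a $\sigma$-exponent and $n\in\mathbb Z$. For $n\in\mathbb N$, we
have $u^{\alpha+n}=u^\alpha u^n$ and
$u^{\alpha-n}=u^\alpha(u^{\omega-1})^n$. Therefore, if $\sigma$ contains
$\kappa$, then
\begin{equation}
  \label{eq:completion}
  \text{every $\sigma$-subalgebra of $(\OmS)^1$ is also a
    $\bar\sigma$-subalgebra.}
\end{equation}
The $\sigma$-subalgebra generated by a set $U$ is denoted \acls U. We put
$\omS=\acls X$ and call its elements \emph{$\sigma$-words}. We also put
$W=\omS\cup\{1\}$. For $L\subseteq X^+$, the notation $\overline L$ always
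stands for the closure of $L$ in \omS.

\paragraph{Automata.}
In a finite, possibly nondeterministic, automaton over $X$ with set of states
$Q$, each letter defines a binary relation on $Q$. This assignment extends to
a continuous homomorphism $\delta$ from $(\OmS)^1$ to the finite monoid of
binary relations on $Q$. We write $p\edge wq$, and say that $w$ \emph{leads}
from $p$ to $q$, if $(p,q)\in\delta(w)$. Thus, $p\edge{ww'}q$ holds if and
only if $p\edge wr\edge{w'}q$ for some state $r$. Moreover, the pseudowords
leading from a given state into a given set of states form a clopen set.

Deterministic automata are assumed to be complete. In such an automaton,
$\delta(w)$ is a function, which we write $p\mapsto p\cdot w$. If it
recognizes $L\subseteq X^+$, with initial state $s$ and set of final states
$F$, then
\begin{equation}
  \label{eq:closure}
  \overline L=\{w\in W: s\cdot w\in F\}.
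\end{equation}
Indeed, the right hand side omits $1$, is clopen in \omS, and meets the dense
subset $X^+$ exactly in $L$.

The following is the pumping lemma for an infinite exponent.

\begin{Lemma}
  \label{l:pumping}
  Suppose that $p\edge{z^\alpha}q$ in a finite automaton, where
  $z\in(\OmS)^1$ and $\alpha\in\hN$ is infinite. Then there are a state $r$,
  integers $i,j\ge0$ and $d\ge1$, and an infinite $\beta\in\hN$ such that
  \[
    p\edge{z^i}r\edge{z^d}r\edge{z^j}q
    \qquad\text{and}\qquad
    \alpha=i+d(\beta+1)+j.
  \]
\end{Lemma}

\begin{proof}
  Let $m$ be the number of states, and let $(n_k)_{k\ge0}$ be an increasing
  sequence of natural numbers converging to $\alpha$. Passing to a
  subsequence, we may assume that all $n_k$ are congruent modulo $m!$ and that
  $n=n_0$ satisfies $n\ge m$ and $\delta(z^n)=\delta(z^\alpha)$. Then there
  are states
  \[
    p=p_0\edge zp_1\edge z\cdots\edge zp_n=q.
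  \]
  Two of $p_0,\ldots,p_m$ coincide, say $r=p_i=p_{i+d}$ with $1\le d\le m$.
  Put $j=n-i-d$. Since $d$ divides $m!$, we can write $n_k=n+db_k$ with
  $b_k\in\mathbb N$. An accumulation point $\beta$ of $(b_k)_k$ satisfies
  $\alpha=n+d\beta=i+d(\beta+1)+j$, and it is infinite because $\alpha$ is.
\end{proof}

\section{The Pin-Reutenauer procedure over \texorpdfstring{\pv S}{S}}
\label{sec:closures}

The pseudovariety \pv S is called \emph{$\sigma$-PR} if the equalities
\begin{align}
  \label{eq:product}
  \overline{KL}&=\overline K\;\overline L,\\
  \label{eq:plus}
  \overline{L^+}&=\acls{\overline L}
\end{align}
hold for all finite alphabets $X$ and all rational languages
$K,L\subseteq X^+$. Our goal is the following result.

\begin{Thm}[{\citealp[Theorem~3.1]{ACZ:2016}}]
  \label{t:main}
  If $\sigma$ is a pure unary signature containing $\kappa$, then \pv S is
  $\sigma$-PR.
\end{Thm}

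The hypothesis has the following meaning. It is satisfied by $\kappa$ itself
\citep[Lemma~3.2]{ACZ:2016}.

\begin{definition*}
  A unary signature $\sigma$ is \emph{pure} if an element $\beta$ of \hN\ is a
  $\bar\sigma$-exponent as soon as $d\beta$ is one for some integer $d\ge1$.
\end{definition*}

Theorem~\ref{t:main} is the conjunction of Theorems~\ref{t:product}
and~\ref{t:plus} below. Both are instances of the lemma that we prove first.

\subsection{A key lemma}
\label{sec:key-lemma}

Fix a unary signature $\sigma$ containing $\kappa$, a finite deterministic
automaton $\mathcal A$, a state $s$ and a set of states $F$. Let
$\mathcal A'$ be the nondeterministic automaton obtained from $\mathcal A$ by
adding a \emph{reset edge} $p\edge xs$ for each state $p$ and letter $x$ such
that $p\cdot x\in F$. From now on, the notation $p\cdot w$ refers to
$\mathcal A$, and $p\edge wq$ refers to $\mathcal A'$. Consider the monoid
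\[
  H=\acls{\{w\in W: s\cdot w\in F\}}\cup\{1\}.
\]
For $w\in W$, we write $p\good wq$ if at least one of the following holds:
\begin{enumerate}[$(a)$]
\item $p\cdot w=q$;
\item $w=uhv$ for some $u,v\in W$ and $h\in H$ with $p\cdot u\in F$ and
  $s\cdot v=q$.
\end{enumerate}
For a finite word, $(a)$ describes a path without reset edges, and $(b)$
describes a path cut just after its first and its last reset edge. The lemma
says that $\sigma$-words can be cut in the same way.

\begin{Lemma}
  \label{l:key}
  Assume that $\sigma$ is pure or that $H=\{1\}$. Then, for all $w\in W$ and
  all states $p,q$, the relation $p\edge wq$ implies $p\good wq$.
\end{Lemma}

\begin{proof}
  We first observe that
  \begin{equation}
    \label{eq:composition}
    p\good wr\good{w'}q\quad\text{implies}\quad p\good{ww'}q.
  \end{equation}
  This is clear if both steps satisfy $(a)$. If one satisfies $(a)$ and the
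  other $(b)$, we absorb the label of the former into the adjacent factor $u$
  or $v$ of the latter. If both satisfy $(b)$, with $w=uhv$ and $w'=u'h'v'$,
  then $s\cdot vu'=r\cdot u'\in F$. Hence $vu'\in H$, and
  $ww'=u(hvu'h')v'$ is a factorization as in $(b)$.

  Let $T$ be the set of all $w\in W$ for which the implication of the lemma
  holds for all $p,q$. It contains $1$. It contains every letter $x$, because
  an edge of $\mathcal A$ satisfies $(a)$ and a reset edge satisfies $(b)$
  with $u=x$ and $h=v=1$. By~\eqref{eq:composition}, it is closed under
  multiplication. To conclude that $T=W$, it remains to show that
  $z^\alpha\in T$ for every $z\in T$ and every $\sigma$-exponent $\alpha$.

  Suppose that $p\edge{z^\alpha}q$. Take $r,i,j,d,\beta$ as in
  Lemma~\ref{l:pumping}, and put $y=z^d$. Since $z^i$, $y$ and $z^j$ belong to
  $T$, we have
  \[
    p\good{z^i}r\good yr\good{z^j}q
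    \qquad\text{and}\qquad
    z^\alpha=z^iy^{\beta+1}z^j.
  \]
  The element $y^{\beta+1}=z^{\alpha-i-j}$ lies in $W$
  by~\eqref{eq:completion}. In view of~\eqref{eq:composition}, it suffices to
  prove that $r\good{y^{\beta+1}}r$.

  If $r\cdot y=r$, then $r\cdot y^{\beta+1}=r$ by continuity, so $(a)$ holds.
  Otherwise, $y=uhv$ with $u,v\in W$, $h\in H$, $r\cdot u\in F$ and
  $s\cdot v=r$. Then $s\cdot vu\in F$, so that $g=hvu$ belongs to $H$.
  By~\eqref{eq:conjugation},
  \[
    y^{\beta+1}=(uhv)^{\beta+1}=u\,(g^\beta h)\,v.
  \]
  Thus $(b)$ holds provided $g^\beta\in H$. This is obvious if $H=\{1\}$. If
  $\sigma$ is pure, then $\beta$ is a $\bar\sigma$-exponent, because so is
  $d\beta=\alpha-(i+d+j)$, and $g^\beta\in H$ follows
  from~\eqref{eq:completion}.
\end{proof}

\subsection{The case of concatenation}
\label{sec:concatenation}

Here we use the alternative $H=\{1\}$, and so we also recover
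\citet[Theorem~3.4]{ACZ:2016}, which does not assume purity.

\begin{Thm}
  \label{t:product}
  Let $\sigma$ be a unary signature containing $\kappa$.
  Then~\eqref{eq:product} holds for all rational languages $K,L\subseteq X^+$.
\end{Thm}

\begin{proof}
  Continuity of multiplication gives
  $\overline K\;\overline L\subseteq\overline{KL}$. For the converse, let
  $\mathcal A$ be the disjoint union of finite deterministic automata for $K$
  and $L$, with initial states $s_K,s_L$ and sets of final states $F_K,F_L$.
  Choose $s=s_L$ and $F=F_K$. Nothing leads from one part of $\mathcal A$ to
  the other, so $H=\{1\}$.

  In $\mathcal A'$, every word of $KL$ leads from $s_K$ into $F_L$: read the
  last letter of the factor from $K$ along a reset edge. This is a closed
  condition, so each $w\in\overline{KL}$ satisfies $s_K\edge wf$ for some
  $f\in F_L$. Lemma~\ref{l:key} gives $s_K\good wf$, and $(a)$ is impossible.
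  Hence $w=uv$ with $u,v\in W$, $s_K\cdot u\in F_K$ and $s_L\cdot v\in F_L$.
  By~\eqref{eq:closure}, $u\in\overline K$ and $v\in\overline L$.
\end{proof}

\subsection{The case of iteration}
\label{sec:iteration}

Here we use the other alternative of Lemma~\ref{l:key}.

\begin{Thm}
  \label{t:plus}
  Let $\sigma$ be a pure unary signature containing $\kappa$.
  Then~\eqref{eq:plus} holds for every rational language $L\subseteq X^+$.
\end{Thm}

\begin{proof}
  The closure of $L^+$ in \OmS\ is a closed subsemigroup, hence it is stable
  under all infinite powers. So $\overline{L^+}$ is a $\sigma$-subalgebra
  containing $\overline L$, and $\acls{\overline L}\subseteq\overline{L^+}$.
  For the converse, let $\mathcal A$ be a finite deterministic automaton for
  $L$, with initial state $s$ and set of final states $F$.
  By~\eqref{eq:closure}, $H=\acls{\overline L}\cup\{1\}$.

  In $\mathcal A'$, every word $w_1\cdots w_n$ with $n\ge1$ and all $w_i\in L$
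  leads from $s$ into $F$: read the last letter of each of
  $w_1,\ldots,w_{n-1}$ along a reset edge. This is a closed condition, so each
  $w\in\overline{L^+}$ satisfies $s\edge wf$ for some $f\in F$.
  Lemma~\ref{l:key} gives $s\good wf$. By~\eqref{eq:closure}, we get
  $w\in\overline L$ in case $(a)$ and $w\in\overline L\,H\,\overline L$ in
  case $(b)$. Either way, $w\in\acls{\overline L}$.
\end{proof}

\section{Purity versus fullness}
\label{sec:purity}

A pseudovariety \pv V is \emph{$\sigma$-full} if, for every rational language
$L\subseteq X^+$, the natural projection $\omS\to\Omega^\sigma_X\pv V$ maps
$\overline L$ onto the closure of the image of $L$. From Theorem~\ref{t:main},
\citet[Corollary~4.4]{ACZ:2016} deduce that, for a pure unary signature
containing $\kappa$, the Pin-Reutenauer rules hold over \pv V exactly when
\pv V is $\sigma$-full. They leave open whether the assumption on the
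signature is needed. Since \pv S is $\sigma$-full for every $\sigma$, the
following example shows that purity cannot be omitted, either from that
corollary or from Theorem~\ref{t:main}.

\begin{Prop}
  \label{p:example}
  Let $\alpha$ be an accumulation point of $(2^{n!})_n$ in \hN, and let
  $\sigma$ be the unary signature with exponents $\omega-1$ and $\alpha$.
  Then~\eqref{eq:plus} fails for $X=\{x\}$ and $L=\{x^2\}$.
\end{Prop}

\begin{proof}
  The $\sigma$-word $x^\alpha$ is a limit of even powers of $x$, so it belongs
  to $\overline{L^+}$. Let $\pi$ be the continuous homomorphism from \OmS\ to
  the additive group $\mathbb Z_3$ of $3$-adic integers such that $\pi(x)=1$.
  As $2^{n!}$ tends to $1$ in $\mathbb Z_3$, every pseudoword $u$ satisfies
  $\pi(u^\alpha)=\pi(u)$, and also $\pi(u^{\omega-1})=-\pi(u)$. Hence the
  preimage under $\pi$ of the subgroup $2\mathbb Z$ of ordinary even integers
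  is a $\sigma$-subalgebra. It contains $\overline L=\{x^2\}$, but it does not
  contain $x^\alpha$, since $\pi(x^\alpha)=1$. Therefore
  $x^\alpha\notin\acls{\overline L}$.
\end{proof}

\end{document}
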